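\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\ee}{\mathbf{E}}
\newcommand{\hh}{\mathbf{H}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Omext}{\Omega_{\mathrm{ext}}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\mathbf{curl}\,}
\newcommand{\Rot}{\mathrm{curl}_\Gamma}
\newcommand{\Rotv}{\mathbf{curl}_\Gamma}
\newcommand{\Div}{\mathrm{div}_\Gamma}
\newcommand{\Grad}{\nabla_\Gamma}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
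\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title{Electromagnetic scattering with indefinite impedance boundary conditions:
limiting absorption and absorption without loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-harmonic electromagnetic scattering by a smooth obstacle carrying a passive
Generalized Impedance Boundary Condition whose reactance has no definite sign. Scalar
coefficients may change sign, and an impedance tensor may be hyperbolic on any part of the
boundary. Such problems are in general not of Fredholm type in the energy space. Under a
geometric hypothesis on the coefficients, we prove that at every frequency there is exactly one
solution satisfying a radiation condition on the boundary, and that it is the limit of the
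solutions with vanishing losses. We show that the hypothesis holds for an open and dense set of
scalar reactances, and for an open and dense set of reactance tensors. For a generic lossless
tensor this gives an alternative. Either the tensor is definite everywhere and the problem is well
posed in the classical sense, or the obstacle absorbs a positive power from almost every plane
wave, and for these waves no solution of locally finite energy exists.\\[2pt]
\textbf{Keywords:} Maxwell's equations, Generalized Impedance Boundary Conditions,
hyperbolic metasurfaces, limiting absorption principle
\end{abstract}

\section{Introduction}
Thin coatings, good conductors and metasurfaces are commonly modelled by a condition
\[
\nn\times\ee+\Z\hh_T=f\quad\text{on }\Ga,\qquad
\Z=\Rotv\,\eta\,\Rot+\Grad\,\gamma\,\Div+\lambda ,
\]
on the boundary $\Ga$ of the scatterer (see \cite{Cha,HJN}). The real parts of the coefficients
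are resistances and their imaginary parts are reactances. Passivity fixes the signs of the
resistances, and these signs give uniqueness. It imposes nothing on the reactances.

Chaulet \cite{Cha} examined whether sign restrictions on the reactances are needed for existence.
He wrote the problem as an equation $(S+\Z)\hh_T=f$ on $\Ga$, where $S$ is the exterior
Calder\'on operator, and removed several restrictions on the relative signs of $\eta$, $\gamma$
and $\lambda$. His results for this equation still require the leading coefficients to stay away
from zero and their reactances to keep one sign. Later work on matrix valued impedances, such as
\cite{SW}, also takes place in an energy space.

Two natural configurations cannot be reached in this way. The first is a lossless surface whose
reactance passes from inductive to capacitive values. For a scalar model, Bourgeois and Chesnel
\cite{BC} showed that the Fredholm property is lost when the impedance vanishes linearly. The
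second is a hyperbolic surface \cite{GTA}, where $\lambda=iX$ and the real symmetric tensor $X$
has negative determinant on part of $\Ga$. The boundary equation is then of mixed type. For
Maxwell's equations outside a bounded obstacle, we know of no existence theorem in either case.

This paper treats both, for smooth boundaries and coefficients. We prove three things.
\begin{itemize}
\item If the principal symbol of the boundary equation has an escape function, then at
\emph{every} frequency there is exactly one solution that is outgoing both at infinity and on
$\Ga$. It depends continuously on the coefficients among passive operators. In particular it is
the limit of the classical solutions as losses tend to zero, however the losses are distributed
(Theorem \ref{th:main}).
\item If the boundary is lossless and the equation is not elliptic, the limit solution still
dissipates. The obstacle absorbs a positive power from almost every plane wave, and for these
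waves there is no solution in the energy space (Theorem \ref{th:abs}).
\item An escape function exists for an open and dense set of reactances in the $C^\infty$
topology. This holds for the three scalar operators of \cite{Cha} (Theorem \ref{th:scalar}) and
for tensor impedances, on a surface of any genus (Theorem \ref{th:tensor}).
\end{itemize}
So some restriction on the reactances is necessary for solutions in the energy space, while for
generic coefficients none is needed for outgoing solutions.

Absorption in lossless models is known at the corners of negative materials \cite{BCC} and at the
hybrid resonance of a cold plasma \cite{DIW}. The closest mathematical work concerns internal
waves. Colin de Verdi\`ere and Saint-Raymond \cite{CS} used escape functions to prove limiting
absorption for self-adjoint scalar operators of order zero, away from their eigenvalues. Dyatlov
and Zworski \cite{DZ} gave a proof based on Melrose's radial estimates \cite{Mel}, and Colin de
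Verdi\`ere \cite{CdV} treated generic symbols on surfaces. We borrow the escape function and the
form of the commutator estimates from these papers. Our operator is a system and is not
self-adjoint, and its coupling with the exterior is what removes all exceptional frequencies. The
genericity result of \cite{CdV} does not apply, because our symbols must be quadratic forms. We
use Giroux's theorem on convex surfaces \cite{Gir} together with a time-reversible version of
Peixoto's density theorem \cite{Pei}, which we prove.

Section 2 sets up the problem and describes $S$. Section 3 contains the general results on the
boundary equation. Section 4 verifies their hypothesis for scalar and for tensor coefficients.
The version of Peixoto's theorem is proved in the appendix.

\section{Problem setting and function spaces}
Let $\Om\subset\mathbb{R}^3$ be a bounded open set with smooth connected boundary $\Ga$ and
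outward unit normal $\nn$, and let $\Omext=\mathbb{R}^3\setminus\overline\Om$. For $\om>0$ we
consider
\begin{equation}\label{pb}
\begin{cases}
\rot\hh+i\om\ee=0,\quad \rot\ee-i\om\hh=0&\text{in }\Omext,\\
\nn\times\ee+\Z\hh_T=f&\text{on }\Ga,\\
(\ee,\hh)\text{ satisfies the Silver--M\"uller condition,}
\end{cases}
\end{equation}
where $\hh_T=(\nn\times\hh)\times\nn$. We allow all fields that extend as distributions across
$\Ga$. Such solutions of Maxwell's equations have traces which are distributions.

\begin{definition}\label{def:Z}
An impedance operator is an operator $\Z=\Rotv\eta\Rot+\Grad\gamma\Div+\lambda$, where
$\eta,\gamma\in C^\infty(\Ga)$ and $\lambda$ is a smooth field of complex endomorphisms of the
tangent planes. It is passive if $\Re\eta\ge0$, $\Re\gamma\le0$ and $\lambda+\lambda^*\ge0$, and
lossless if these three quantities vanish. Its type is the pair $(m_1,m_2)$, where $m_1=0$ if the
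term in $\gamma$ is absent and $m_1=2$ otherwise, and $m_2=1$ if the term in $\eta$ is absent and
$m_2=2$ otherwise.
\end{definition}
Perturbations of $\Z$ always keep the type. Convergence of impedance operators means convergence
of the coefficients in $C^\infty$.

We write $\<\cdot,\cdot\>$ for the inner product of $L^2(\Ga)$ and its extensions, and
$\|\cdot\|_s$ for the norm of $H^s$, both for functions and for tangential fields. We use the
pseudodifferential calculus of \cite[chapter 18]{Hor}, with the classes $S^m$ and $\Psi^m$ of type
$(1,0)$. Homogeneous symbols are smoothed near $\xi=0$. We fix a linear quantization $\op$ of
scalar symbols such that $\op(1)=I$ and real symbols give symmetric operators. The operator
$i[\op(p),\op(b)]$ has principal symbol
$\{p,b\}=\partial_\xi p\cdot\partial_xb-\partial_xp\cdot\partial_\xi b$. The sharp G\aa rding
inequality states that if $q\in S^{2r+1}$ is non negative for $|\xi|\ge1$, then
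$\<\op(q)v,v\>\ge-C\|v\|_r^2$, where $C$ is bounded by a seminorm of $q$.

The Helmholtz decomposition on $\Ga$ is described by the operators of order zero
\[
D_1=\Grad(-\Delta_\Ga)^{-1/2},\qquad D_2=\Rotv(-\Delta_\Ga)^{-1/2},
\]
which we set equal to zero on constants. The operators $\Pi_j=D_jD_j^*$ are mutually orthogonal
projections, and $\Pi_0=I-\Pi_1-\Pi_2$ projects onto the finite dimensional space of harmonic
fields. Modulo smoothing operators, $D_j^*D_k=\delta_{jk}I$.

\begin{lemma}\label{le:S}
For every tangential distribution $h$ there is a unique radiating solution of Maxwell's equations
in $\Omext$ with $\hh_T=h$. The operator $Sh=\nn\times\ee$ has the following properties.
\begin{enumerate}
\item[(i)] It is a classical pseudodifferential operator of order one. Its principal symbol is
$i|\xi|/\om$ times the orthogonal projection onto $\xi^\perp$.
\item[(ii)] The operator $K=\frac12(S+S^*)$ is smoothing, and $\<Kh,h\>>0$ for every distribution
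$h\neq0$.
\item[(iii)] The operators $\Pi_1S$ and $S\Pi_1$ belong to $\Psi^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the Dirichlet-to-Neumann map for radiating solutions of the Helmholtz equation in
$\Omext$. It is classical of order one, with principal symbol $-|\xi|$ \cite[chapter 9]{Tay}. Let
$\hh$ be the radiating solution, component by component, with boundary value $h+n\nn$. The pair
formed by $\ee=\frac i\om\rot\hh$ and $\hh$ solves Maxwell's equations if and only if the
divergence of $\hh$ vanishes on $\Ga$, that is
\[
\Div h+\kappa n+\nn\cdot N(h+n\nn)=0,
\]
where $\kappa$ is the sum of the principal curvatures. This is a scalar elliptic equation for $n$,
of index zero. It has at most one solution, by uniqueness for the perfect conductor problem with
$\ee$ and $\hh$ exchanged \cite{CK}. Hence $h\mapsto n$ is classical of order zero, with principal
symbol $i\xi\cdot h/|\xi|$. Up to terms of order zero,
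$\nn\times\rot\hh=\Grad n-(N(h+n\nn))_T$, and (i) follows.

Green's formula gives $\Re\<Sh,h\>=\|\hh_\infty\|^2_{L^2(\mathbb S^2)}$, where $\hh_\infty$ is the
far field pattern. The map $h\mapsto\hh_\infty$ has a smooth kernel, and it is injective by
Rellich's lemma and analyticity. This proves (ii). Finally
$\Div(Sh)=-\nn\cdot\rot\ee=-i\om n$, so $\Div S\in\Psi^0$ and $\Pi_1S\in\Psi^{-1}$. The identity
$S\Pi_1=2K\Pi_1-(\Pi_1S)^*$ completes the proof.
\end{proof}

As in \cite{Cha}, problem \eqref{pb} is therefore equivalent to
\begin{equation}\label{eq:surf}
(S+\Z)h=f,\qquad h=\hh_T.
\end{equation}

\section{Study of the boundary equation}
Throughout this section $\Z$ is passive and $\om>0$ is arbitrary.

\subsection{Reduction to an operator of order zero}
Let $\Lambda=(1-\Delta_\Ga)^{1/2}$ and
\[
\cE=D_1\Lambda^{-m_1/2}D_1^*+D_2\Lambda^{-m_2/2}D_2^*+\Pi_0,\qquad \cV^s=\cE H^s .
\]
The operator $\cE$ is symmetric and has a pseudodifferential inverse, so it preserves wavefront
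sets. The space $\cV^0$ is the energy space used in \cite{Cha}. It consists of the $L^2$ fields
$h$ with $\Rot h\in H^{-1/2}$ such that $\Rot h\in L^2$ if $m_2=2$ and $\Div h\in L^2$ if $m_1=2$.
With $h=\cE u$ and $F=\cE f$, equation \eqref{eq:surf} becomes
\[
\cP u=F,\qquad \cP=\cE(S+\Z)\cE .
\]
The term in $\eta$ acts only on the range of $\Pi_2$, and the term in $\gamma$ only on the range
of $\Pi_1$. By Lemma \ref{le:S} the off-diagonal blocks of $S+\Z$ have order at most zero. Hence
\begin{equation}\label{eq:P}
\cP=D_1P_1D_1^*+D_2P_2D_2^*\mod\Psi^{-1/2},
\end{equation}
where $P_j=D_j^*\cP D_j$ is scalar and classical of order zero, with principal symbol
\[
z_1=\begin{cases}\lambda\xi\cdot\xi/|\xi|^2&\text{if }m_1=0,\\ -\gamma&\text{if }m_1=2,\end{cases}
\qquad
z_2=\begin{cases}i/\om&\text{if }m_2=1,\\ \eta&\text{if }m_2=2.\end{cases}
\]
We write $\cP=\cK+i\cL$ with $\cK$ and $\cL$ symmetric. Passivity gives
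\begin{equation}\label{eq:K}
\cK\ge\cE K\cE\ge0 .
\end{equation}
We also set $p_j=\Im z_j$, $\Sigma_j=\{z_j=0\}\subset T^*\Ga\setminus0$ and
$\Sigma=\Sigma_1\cup\Sigma_2$. The sets $\Sigma_j$ do not depend on $\om$ for given coefficients.
We call $\Z$ elliptic if $\Sigma$ is empty.

\begin{proposition}\label{pr:ell}
If $\Z$ is elliptic, $\cP$ is an isomorphism of every $H^s$, and \eqref{eq:surf} is well posed in
$\cV^0$. Otherwise $S+\Z:\cV^0\to(\cV^0)^*$ is not a Fredholm operator.
\end{proposition}
\begin{proof}
An operator of order zero is Fredholm on $L^2$ exactly when its principal symbol is invertible. In
that case the kernels of $\cP$ and $\cP^*$ consist of smooth fields. They are trivial by
\eqref{eq:K} and Lemma \ref{le:S}(ii).
\end{proof}

To add losses we put $\Z_\eps=\Z+\eps\Z'$. Here $\Z'$ is the identity, plus $\Rotv\Rot$ if
$m_2=2$, minus $\Grad\Div$ if $m_1=2$. For $\eps>0$ the operator $\Z_\eps$ is passive and
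elliptic. We denote by $R_\eps$ the inverse of $\cE(S+\Z_\eps)\cE$.

\subsection{Existence and uniqueness of outgoing solutions}
\begin{hypothesis}\label{hyp}
There is a real function $G\in C^\infty(T^*\Ga\setminus0)$, positively homogeneous of degree one,
such that $\{p_j,G\}>0$ on $\Sigma_j$ for $j=1,2$.
\end{hypothesis}
Such a $G$ is called an escape function. It increases along the rays of the surface waves of very
short wavelength. These waves come from infinitely small scales where $G<0$, and they leave
towards infinitely small scales where $G>0$. We call a distribution $h$ \emph{outgoing} if
$\WF(h)\subset\{G>0\}$.

\begin{theorem}\label{th:main}
Let $\Z$ be passive and satisfy Hypothesis \ref{hyp}. Let $\om>0$, and let $f$ be smooth.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:surf} has exactly one outgoing solution $h$.
\item[(ii)] For every $\delta>0$ we have
$\|h\|_{\cV^{-1/2-\delta}}\le C_\delta\|\cE f\|_{1/2+\delta}$.
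\item[(iii)] Let $\Z_n$ be passive and converge to $\Z$. For large $n$, $\Z_n$ satisfies
Hypothesis \ref{hyp}. Its outgoing solution $h_n$ converges to $h$ in $\cV^{-1/2-\delta}$ for
every $\delta>0$, and the fields converge locally uniformly in $\Omext$.
\end{enumerate}
\end{theorem}
If $\Z_n$ is elliptic, $h_n$ is the classical solution. So (iii) contains the limiting absorption
principle, and it shows that $h$ does not depend on the choice of $G$.

The proof rests on three lemmas. For a scalar symbol $b$ and a tangential field $u$ we put
\[
\Op(b)=D_1\op(b)D_1^*+D_2\op(b)D_2^*+\Pi_0,\qquad u_j=D_j^*u .
\]
Then $\Op(1)=I$ and $\Op(b)$ has the scalar principal symbol $b$. Commutators of $\Op(b)$ with
matrix valued operators therefore gain one order.

\begin{lemma}\label{le:comm}
Let $b\in S^m$, $a\in S^{m-1/2}$ and $w,e\in S^{2m-1}$ be real symbols such that
\begin{equation}\label{eq:sym}
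-\tfrac12\{p_j,b^2\}+w|z_j|^2+e\ge a^2\qquad\text{for }|\xi|\ge1,\ j=1,2 .
\end{equation}
Let $B=\Op(b)$. Then for all smooth $u$,
\begin{multline}\label{eq:comm}
\sum_j\|\op(a)u_j\|_0^2+\<\cK Bu,Bu\>\\
\le\Re\<B\cP u,Bu\>+\sum_j\<\op(e)u_j,u_j\>
+C\big(\|\cP u\|_{m-1/2}^2+\|u\|_{m-3/4}^2\big).
\end{multline}
If $m>0$ and $b-1$, $a$, $w$, $e$ tend to zero in their respective classes, then $C$ tends to
zero.
\end{lemma}
\begin{proof}
We have the identity
\[
\Re\<B\cP u,Bu\>=\<\cK Bu,Bu\>+\tfrac12\<[B,[B,\cK]]u,u\>-\tfrac12\<i[\cL,B^2]u,u\> .
\]
The double commutator is in $\Psi^{2m-2}$. By \eqref{eq:P},
\[
i[\cL,B^2]=\sum_jD_j\op(\{p_j,b^2\})D_j^*\mod\Psi^{2m-3/2}.
\]
We apply the sharp G\aa rding inequality to $u_j$ and to the difference of the two sides of
\eqref{eq:sym}. It remains to bound the term in $w$. Modulo $\Psi^{2m-2}$ we have
$\op(w|z_j|^2)=P_j^*\op(w)P_j$. Moreover $P_ju_j-D_j^*\cP u$ is the image of $u$ by an operator of
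order $-1/2$. Thus
\[
|\<\op(w|z_j|^2)u_j,u_j\>|\le C(\|\cP u\|^2_{m-1/2}+\|u\|^2_{m-1}),
\]
and \eqref{eq:comm} follows. Every remainder above depends continuously on the symbols and
vanishes for $b=1$, $a=w=e=0$. This gives the last statement.
\end{proof}

Let $g=G/|\xi|$. By compactness there is $c_0>0$ such that, for $\Z$ and for all impedance
operators close to it,
\begin{equation}\label{eq:c0}
\{p_j,G-c|\xi|\}\ge c_0\qquad\text{whenever }|z_j|\le c_0\text{ and }|c|\le c_0 .
\end{equation}
Taking for $c$ the value of $g$ at a given point, we see that $\{p_j,g\}>0$ where $|z_j|\le c_0$
and $|g|\le c_0$. By a \emph{cutoff} we mean a symbol $\chi=\psi(g)$, where $\psi$ is smooth and
non increasing, equal to $1$ near $(-\infty,-c_0]$ and to $0$ near $[c_0,\infty)$. We fix a cutoff
$\chi_0$ equal to $1$ on $\{g\le0\}$. We also fix a smooth positive function $\widetilde G$,
homogeneous of degree one and equal to $G+c_0|\xi|$ on $\{g\ge0\}$. For $M$ large enough,
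\begin{equation}\label{eq:Gt}
\{p_j,\widetilde G\}+M(|z_j|^2+\chi_0^2)\ge c_0\qquad\text{everywhere.}
\end{equation}
From now on $0<\delta<1/8$, so that $H^{-1/2-\delta}$ is compactly embedded in $H^{\delta-3/4}$.
We set
\[
\|u\|_{\rm out}=\|u\|_{-1/2-\delta}+\|\Op(\chi_0)u\|_{-1/2+\delta}.
\]

\begin{lemma}\label{le:apriori}
Let $m>0$, and let $\chi,\chi'$ be cutoffs with $\chi'=1$ near the support of $\chi$. For smooth
$u$, and uniformly for all passive operators close to $\Z$,
\begin{align}
\|\Op(\chi)u\|_{m-1/2}&\le C\big(\|\Op(\chi')\cP u\|_{m+1/2}+\|\Op(\chi')u\|_{m-3/4}
+\|u\|_{-1}\big),\label{eq:in}\\
\|u\|_{\rm out}&\le C\big(\|\cP u\|_{1/2+\delta}+\|u\|_{\delta-3/4}\big).\label{eq:out}
\end{align}
\end{lemma}
\begin{proof}
Take $b=\chi\,(c_0|\xi|-G)^m$. Where $|z_j|\le c_0$ we have $\{p_j,\chi\}\le0$, and
\eqref{eq:c0} gives $-\frac12\{p_j,b^2\}\ge c\,b^2/|\xi|$ for some $c>0$. Hence \eqref{eq:sym}
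holds with $a=(c/|\xi|)^{1/2}b$, $e=0$ and $w$ a large multiple of $|\xi|^{2m-1}$. In
\eqref{eq:comm} we drop the term in $\cK$, which is non negative. We bound $|\<B\cP u,Bu\>|$ by
$\|B\cP u\|_{1/2}\|Bu\|_{-1/2}$ and absorb the second factor on the left. This yields
\[
\|\Op(\chi)u\|_{m-1/2}\le C\big(\|B\cP u\|_{1/2}+\|\cP u\|_{m-1/2}+\|u\|_{m-3/4}\big).
\]
We apply this to $\Op(\chi'')u$, where the cutoff $\chi''$ equals $1$ near the support of $\chi$
and is supported in the interior of $\{\chi'=1\}$. The commutator $[\cP,\Op(\chi'')]$ has order
$-1$ and its product with $B$ is smoothing. We obtain \eqref{eq:in}.

Next take $m=-\delta$ and $b=\widetilde G^{-\delta}$. By \eqref{eq:Gt}, inequality
\eqref{eq:sym} holds with $a^2=c_0\delta\widetilde G^{-1-2\delta}$,
$w=M\delta\widetilde G^{-1-2\delta}$ and $e=w\chi_0^2$. The same argument gives
\[
\|u\|_{-1/2-\delta}\le C\big(\|\cP u\|_{1/2-\delta}+\|\Op(\chi_0)u\|_{-1/2-\delta}
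+\|u\|_{-3/4-\delta}\big).
\]
Together with \eqref{eq:in} for $m=\delta$ and $\chi=\chi_0$, this proves \eqref{eq:out}.
\end{proof}

The next lemma is where the exterior domain enters. An outgoing solution cannot draw energy from
small scales, so without a source it cannot radiate.

\begin{lemma}\label{le:uniq}
If $u\in H^{-1/2-\delta}$, $\Op(\chi_0)u\in H^{-1/2}$ and $\cP u=0$, then $u=0$.
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty([0,\infty))$ be non increasing and equal to $1$ near $0$. For $t>0$ put
\[
b_t=\psi(t\widetilde G),\qquad \varphi_t=-t\,(\psi\psi')(t\widetilde G)\ge0,\qquad
B_t=\Op(b_t).
\]
Then $-\frac12\{p_j,b_t^2\}=\varphi_t\{p_j,\widetilde G\}$. By \eqref{eq:Gt}, inequality
\eqref{eq:sym} holds with $a=0$, $w=M\varphi_t$ and $e=M\varphi_t\chi_0^2$. As $t\to0$, we have
$b_t\to1$ in $S^\delta$, while $\varphi_t$ is bounded in $S^{-1}$ and tends to $0$ in
$S^{2\delta-1}$.

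We use Lemma \ref{le:comm} with $m=\delta$. The operators $B_t$ and $\op(e)$ are smoothing, so
\eqref{eq:comm} extends to $u$ by mollification. It gives
\[
\<\cK B_tu,B_tu\>\le M\sum_j\<\op(\varphi_t)v_j,v_j\>+o(1)\|u\|^2_{\delta-3/4},
\qquad v_j=\op(\chi_0)u_j\in H^{-1/2}.
\]
The operators $\op(\varphi_t):H^{-1/2}\to H^{1/2}$ are uniformly bounded and tend strongly to
zero. So the right hand side tends to zero. Since $B_tu\to u$ as distributions and $K$ is
smoothing, \eqref{eq: K-use} below follows from \eqref{eq:K}:
\begin{equation}\label{eq: K-use}
\<K\cE u,\cE u\>=\lim_{t\to0}\<K\cE B_tu,\cE B_tu\>=0 .
\end{equation}
By Lemma \ref{le:S}(ii), $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first show that for all \emph{elliptic} passive operators close enough to $\Z$,
\begin{equation}\label{eq:unif}
\|u\|_{\rm out}\le C\|\cP u\|_{1/2+\delta}.
\end{equation}
Otherwise there are such operators $\Z_n\to\Z$ and smooth $u_n$ with $\|u_n\|_{\rm out}=1$ and
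$\|\cP_nu_n\|_{1/2+\delta}\to0$. By \eqref{eq:out}, $\|u_n\|_{\delta-3/4}$ is bounded below. A
subsequence converges in $H^{\delta-3/4}$ to some $u\ne0$ with $\|u\|_{\rm out}\le1$ and
$\cP u=0$. This contradicts Lemma \ref{le:uniq}.

Let $F\in H^{1/2+\delta}$. By \eqref{eq:unif}, $\|R_\eps F\|_{\rm out}$ is bounded as $\eps\to0$.
Every weak limit point solves $\cP u=F$, and it is unique by Lemma \ref{le:uniq}. We call it
$R_+F$. It satisfies \eqref{eq:unif}, which gives the estimate in (ii). For $|c|<c_0$ we also have
\begin{equation}\label{eq:WF+}
\WF(F)\subset\{g\ge c\}\quad\Longrightarrow\quad\WF(R_+F)\subset\{g\ge c\}.
\end{equation}
Indeed, we apply \eqref{eq:in} to $R_\eps F$, after mollifying $F$, with nested cutoffs supported
in $\{g<c\}$. We start from $m=1/4-\delta$ and increase $m$ by $1/4$ at each step. This bounds
$\Op(\chi)R_\eps F$ in every Sobolev space, uniformly in $\eps$. In particular, if $f$ is smooth
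then $h=\cE R_+\cE f$ is an outgoing solution.

All of this applies to $\cP^*=\cK-i\cL$ with the escape function $-G$. It gives a right inverse
$R_-$ of $\cP^*$, which is the limit of $R_\eps^*$ and satisfies, for $|c|<c_0$,
\begin{equation}\label{eq:WF-}
\WF(F)\subset\{g\le c\}\quad\Longrightarrow\quad\WF(R_-F)\subset\{g\le c\}.
\end{equation}
Let $u$ be any outgoing distribution with $\cP u=0$, let $\phi$ be smooth and let $v=R_-\phi$. The
wavefront sets of $u$ and $v$ are disjoint. Hence their pairing is defined, and
$\<u,\phi\>=\<u,\cP^*v\>=\<\cP u,v\>=0$. This completes the proof of (i) and (ii).

In (iii), the function $G$ is an escape function for $\Z_n$ by \eqref{eq:c0}. The outgoing
solutions for $\Z_n$ are limits of solutions for $\Z_n+\eps\Z'$, so they satisfy \eqref{eq:unif}
with the same constant. By Lemma \ref{le:uniq} they converge weakly to $h$. The convergence is
strong, because $\delta$ can be replaced by a smaller number. Finally, the fields in $\Omext$
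depend continuously on the distribution $\hh_T$.
\end{proof}

\subsection{Absorption by a lossless boundary}
Let $h_\eps$ be the solution of \eqref{eq:surf} for $\Z_\eps$. If $\Z$ is lossless, the power
dissipated on $\Ga$ is $\Re\<\Z_\eps h_\eps,h_\eps\>=\eps\<\Z'h_\eps,h_\eps\>$. We now show that
it does not tend to zero. By a plane wave we mean the incident field
\[
\ee^i=q\,e^{i\om d\cdot x},\qquad \hh^i=d\times\ee^i,\qquad d\in\mathbb S^2,\quad
q\in\mathbb C^3,\quad q\cdot d=0 .
\]
The scattered field then solves \eqref{pb} with $f=-\nn\times\ee^i-\Z\hh^i_T$.

\begin{theorem}\label{th:abs}
Let $\Z$ be lossless and satisfy Hypothesis \ref{hyp}. Assume that $\Sigma$ is not empty and that
$\Sigma_1\cap\Sigma_2$ has empty interior in $\Sigma_1$ and in $\Sigma_2$. Let $\om>0$. Then
\[
\Phi(f)=\lim_{\eps\to0}\eps\<\Z'h_\eps,h_\eps\>
\]
exists for every smooth $f$, and the following statements hold.
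\begin{enumerate}
\item[(i)] We have $\Phi(f)=0$ if and only if the outgoing solution is smooth, and if and only if
\eqref{eq:surf} has a solution in $\cV^{-1/2}$.
\item[(ii)] The quadratic form $\Phi$ has infinite rank.
\item[(iii)] For every plane wave outside a closed set of measure zero, the total field given by
the outgoing solution carries a positive net power into the obstacle, and the scattering problem
has no solution with $\hh_T\in\cV^{-1/2}$. If $m_1=0$, it has no solution whose fields are square
integrable near $\Ga$.
\end{enumerate}
\end{theorem}
Since $\cV^0\subset\cV^{-1/2}$, there is in particular no solution in the energy space. The
theorem also shows that the exponent $-1/2$ in Theorem \ref{th:main} cannot be improved.

\begin{proof}
Here $\cK=\cE K\cE$ is smoothing. From
$R_\eps+R_\eps^*=2R_\eps^*(\cK+\eps\cE\Z'\cE)R_\eps$ we see that the non negative forms
$\eps\<\Z'\cE R_\eps F,\cE R_\eps F'\>$ converge, for $F,F'\in H^{1/2+\delta}$, to the bounded
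form
\begin{equation}\label{eq:Phi}
\Theta(F,F')=\tfrac12\<R_+F+R_-F-2R_-\cK R_+F,F'\> .
\end{equation}
Thus $\Phi(f)=\Theta(\cE f,\cE f)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:both}
\Theta(F,F)=0\quad\Longrightarrow\quad R_+F=R_-(2\cK R_+F-F).
\end{equation}

(i) If $\Phi(f)=0$, then $R_+F$ is smooth by \eqref{eq:both}, \eqref{eq:WF+} and
\eqref{eq:WF-}. Suppose next that $u\in H^{-1/2}$ and that $\cP u=F$ is smooth. Then
$\cP^*u=2\cK u-F$ is smooth too. Lemma \ref{le:uniq}, applied to $\cP$ and to $\cP^*$, gives
$u=R_+F=R_-(2\cK u-F)$. Hence $u$ is smooth, and $\Phi(f)=0$ by \eqref{eq:Phi}.

(ii) Say that $\Sigma_1$ is not empty; the other case is symmetric. It is the set $\{p_1=0\}$.
The function $G$ vanishes somewhere on it. Otherwise $\{p_1=0,\ |G|=1\}$ would be a closed surface
on which the exact form $d\xi\wedge dx$ is non degenerate, since $\{p_1,G\}\ne0$, and this
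contradicts Stokes' theorem. So there is a point of $\Sigma_1\setminus\Sigma_2$ where $|g|<c_0$.
Near this point $g$ increases strictly along the bicharacteristics of $p_1$. We can therefore find
$-c_0<c_1<c_2<c_0$ and infinitely many bicharacteristic arcs $I_k\subset\Sigma_1\setminus\Sigma_2$
from $\{g=c_1\}$ to $\{g=c_2\}$, which generate disjoint cones.

Let $P_{jl}=D_j^*\cP D_l$, and let $Q$ be a microlocal inverse of $P_2$ near $I_k$. The scalar
operator $A=-i(P_1-P_{12}QP_{21})$ is classical, with real principal symbol $p_1$. By
\cite[Theorem 26.1.5]{Hor} there is $w_k\in H^2$ such that $\WF(w_k)$ is the cone over $I_k$ and
$\WF(Aw_k)$ is the cone over its two end points. The field $v_k=D_1w_k-D_2QP_{21}w_k$ has the same
wavefront set as $w_k$, and $\cP v_k=iD_1Aw_k$ modulo a smooth field. Hence
\[
\cP v_k=F_k+F_k',\qquad F_k,F_k'\in H^2,\quad \WF(F_k)\subset\{g=c_1\},\quad
\WF(F_k')\subset\{g=c_2\}.
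\]
Let $v,F,F'$ be the finite linear combinations of the $v_k,F_k,F_k'$ with the same coefficients,
not all zero. By Lemma \ref{le:uniq}, $v=R_+F+R_+F'$. By \eqref{eq:WF+}, $R_+F'$ is microlocally
smooth in $\{g<c_2\}$. If $\Theta(F,F)$ were zero, $R_+F$ would be microlocally smooth in
$\{g>c_1\}$, by \eqref{eq:both} and \eqref{eq:WF-}. But $v$ is singular along some $I_k$. Thus
$\Theta$ has infinite rank. Since smooth fields are dense in $H^{1/2+\delta}$, so does $\Phi$.

(iii) The tangential trace of the total magnetic field solves \eqref{eq:surf} with the right hand
side
\[
f_{d,q}=S\hh^i_T-\nn\times\ee^i ,
\]
which does not depend on the impedance. For $\Z_\eps$, the net power entering a large ball equals
the power dissipated on $\Ga$. By Theorem \ref{th:main}(iii), the net power for the outgoing
solution is therefore $\Phi(f_{d,q})$.

Let $v$ be a tangential distribution, and let $(\ee,\hh)$ be the radiating field with $\hh_T=v$.
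Reciprocity and the formula for the far field \cite[chapter 6]{CK} give
\[
\int_\Ga f_{d,q}\cdot v\,ds=\int_\Ga(\nn\times\ee)\cdot\hh^i+(\nn\times\hh)\cdot\ee^i\,ds
=\frac{4\pi}{i\om}\,q\cdot\ee_\infty(-d).
\]
If this vanishes for all $(d,q)$, then $v=0$. So the $f_{d,q}$ span a dense subspace of the smooth
fields. By (ii), the real analytic function $(d,q)\mapsto\Phi(f_{d,q})$ is not identically zero.
It is defined on a connected manifold, so its zero set is closed and has measure zero. We conclude
by (i). For the last assertion, a solution with square integrable fields has $\hh_T$ and
$\Rot\hh_T$ in $H^{-1/2}$. When $m_1=0$ this implies $\hh_T\in\cV^{-1/2}$.
\end{proof}

\section{Generic coefficients}
We now verify Hypothesis \ref{hyp} for two families of operators.

\subsection{The case of scalar coefficients}
Assume that $\lambda$ is scalar, or that $m_1=2$. This covers the three operators of \cite{Cha}.
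The symbols $z_1$ and $z_2$ are then functions on $\Ga$.

\begin{theorem}\label{th:scalar}
Let $\Z$ be passive. Assume that $\Grad p_j\ne0$ wherever $z_j=0$, and that $\Grad p_1$ and
$\Grad p_2$ are linearly independent wherever $z_1=z_2=0$. Then the conclusions of Theorem
\ref{th:main} hold at every frequency. If in addition $\Z$ is lossless and $z_1$ or $z_2$
vanishes somewhere, the conclusions of Theorem \ref{th:abs} hold at every frequency. For given
resistances, the assumption is satisfied by an open and dense set of reactances in $C^\infty$.
\end{theorem}
\begin{proof}
A partition of unity provides a real tangential field $v$ with $v\cdot\Grad p_j>0$ on $\{z_j=0\}$
for $j=1,2$. The function $G=-\xi\cdot v(x)$ satisfies $\{p_j,G\}=v\cdot\Grad p_j$, so it is an
escape function. In the lossless case each set $\{z_j=0\}$ is empty or a smooth curve, and the two
sets meet in finitely many points. This gives the condition on $\Sigma_1\cap\Sigma_2$. The
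assumption is open. It is dense by Sard's theorem, since we may add small constants to the
reactances.
\end{proof}

For example, take the unit ball with the analytic condition $\nn\times\ee+ix_3\hh_T=0$ for the
total field. At every frequency, almost every plane wave loses a positive power to this lossless
surface. The outgoing solution is smooth away from the equator, by elliptic regularity, and its
energy near the equator is infinite.

\subsection{The case of a tensor impedance}
Assume now that $\Z=\lambda$, or that $\Z=\Rotv\eta\Rot+\lambda$ with $\eta$ nowhere zero. Then
$\Sigma_2$ is empty. Let $X$ be the symmetric part of the real matrix $\Im\lambda$, so that
\[
p_1=p:=X\xi\cdot\xi/|\xi|^2 .
\]
Let $\mathcal G$ be the set of smooth real symmetric tensors $X$ for which there is a function
$G$, homogeneous of degree one, with $\{p,G\}>0$ on $\{p=0\}$. This set depends only on $\Ga$.

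\begin{theorem}\label{th:tensor}
The set $\mathcal G$ is open and dense in the $C^\infty$ topology. If $\Z$ is passive and
$X\in\mathcal G$, the conclusions of Theorem \ref{th:main} hold at every frequency. If moreover
$\Z$ is lossless, exactly one of the following occurs.
\begin{enumerate}
\item[(a)] $\det X>0$ everywhere on $\Ga$. Then the problem is well posed in the energy space at
every frequency, and no power is absorbed.
\item[(b)] $\det X\le0$ somewhere on $\Ga$. Then at every frequency the obstacle absorbs a
positive power from almost every plane wave, and for these waves there is no solution of locally
finite energy.
\end{enumerate}
\end{theorem}

A vector field on a closed surface is Morse--Smale if it has finitely many zeros and closed
orbits, all hyperbolic, if every orbit tends to one of them in both directions of time, and if no
orbit joins two saddles or a saddle to itself. We use the following theorem of Giroux
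(\cite[chapter II]{Gir}, see also \cite[section 4.8]{Gei}): \emph{if the characteristic foliation
of a closed oriented surface in a cooriented contact three-manifold is Morse--Smale, then some
contact vector field is transverse to the surface.} Our symbols are even in $\xi$, so we must
obtain the Morse--Smale property without breaking this symmetry.

\begin{lemma}\label{le:peix}
Let $\iota$ be an orientation preserving involution, without fixed points, of a closed oriented
surface. Let $V$ be a smooth vector field with hyperbolic zeros such that $\iota_*V=-V$. Let $C$
be a closed $\iota$-invariant set that contains no non stationary orbit. Then $V$ is a limit in
$C^\infty$ of Morse--Smale fields $V'$ such that $\iota_*V'=-V'$ and $V'=V$ near $C$.
\end{lemma}
The proof is given in the appendix.

\begin{proof}[Proof of Theorem \ref{th:tensor}]
Openness is clear. In the lossless case $\Sigma$ is empty exactly when $\det X>0$ everywhere. So
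all statements except density follow from Proposition \ref{pr:ell} and Theorems \ref{th:main} and
\ref{th:abs}.

We start with three small perturbations of a given $X$. By transversality, we may assume that the
traceless part of $X$ has finitely many zeros. Adding a small multiple of the identity and using
Sard's theorem, we may assume that $X$ never vanishes and that $0$ is a regular value of $\det X$.
Finally we conjugate $X$ by the rotation through a small constant angle, which does not change
$\det X$. By Sard's theorem again, we may assume that along the curve $\{\det X=0\}$ the angle
between $\ker X$ and the normal to the curve has only simple zeros.

Now $dp\ne0$ on $\{p=0\}$, so this set defines a closed oriented surface $\Sigma'$ in the cosphere
bundle $S^*\Ga$. Its characteristic foliation is directed by the projection $V$ of the Hamilton
field of $|\xi|p$. The map $\iota(x,\xi)=(x,-\xi)$ preserves $p$ and the orientation of $S^*\Ga$,
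hence the orientation of $\Sigma'$. It satisfies $\iota_*V=-V$.

Let $C\subset\Sigma'$ be the fold curve, which lies over $\{\det X=0\}$. Outside $C$ the field $V$
projects onto a non zero multiple of $X\xi\ne0$. On $C$ it is tangent to the fibres of $S^*\Ga$,
and it vanishes exactly where $\ker X$ is normal to $\{\det X=0\}$. At the other points of $C$ it
is transverse to $C$. Near a zero of $V$ we can choose coordinates in which $\xi$ is proportional
to $(\zeta,1)$ and $\Sigma'$ has the equation $(\zeta-\beta(x))^2=x_2$. In the coordinates $x_1$
and $y=\zeta-\beta$ on $\Sigma'$, the contact form $\zeta\,dx_1+dx_2$ becomes
$(y+\beta)\,dx_1+2y\,dy$. So $V$ is a non zero multiple of
\[
2y\,\partial_{x_1}-(y+\beta)\,\partial_y .
\]
The linear part of this field has trace $-1$ and determinant $2\partial_{x_1}\beta$, which is not
zero by our third perturbation. Hence the zeros of $V$ are hyperbolic.

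Let $V'$ be given by Lemma \ref{le:peix}. Over $\{\det X<0\}$ the quotient $\Sigma'/\iota$ has two
sheets. The projections of $V$ from these sheets span two line fields, which are orthogonal to the
two null directions of $X$. In the same way $V'$ defines two line fields. They are close to the
first ones and differ from them only on a compact subset of $\{\det X<0\}$. An indefinite form is
determined up to sign, and smoothly, by its null directions and its determinant. So there is a
tensor $X'$, close to $X$ in $C^\infty$ and equal to it outside this compact set, that has the new
line fields. After identifying the sheets, its characteristic foliation is that of $V'$.

By Giroux's theorem, a contact vector field is transverse to the surface of $X'$. Contact vector
fields on $S^*\Ga$ are the projections of the Hamilton fields of functions $G$ homogeneous of
degree one. Transversality means that $\{p,G\}\ne0$ on $\{p=0\}$, where $p$ is now the symbol of
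$X'$. Changing the sign of $G$ near some components of the surface, we obtain $X'\in\mathcal G$.
\end{proof}

\begin{remark}
Hypothesis \ref{hyp} is sufficient for limiting absorption, and we do not claim that it is
necessary. We have not shown that it is generic when $\lambda$ is a tensor and $\eta$ vanishes
somewhere, although Theorem \ref{th:main} applies whenever it holds. Our proofs use the smoothness
of the boundary and of the coefficients.
\end{remark}

\section*{Appendix - proof of Lemma \ref{le:peix}}
We follow the strategy of Peixoto \cite{Pei} in the form presented in \cite[chapter 4]{PM}. The
quotient by $\iota$ carries a line field that need not be orientable, and the structural stability
of such fields is studied in \cite{BN}. We give a complete argument, since we need perturbations
that vanish near $C$. The symmetry does no harm because $\iota$ preserves the orientation: the
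mirror image of a push to the right is again a push to the right.

\paragraph{Reduction to a map of intervals.}
Every non stationary orbit leaves small fixed neighbourhoods of the zeros and has points outside
$C$. By compactness there are finitely many closed arcs, disjoint from $C$, transverse to $V$ and
permuted by $\iota$, whose interiors meet every non stationary orbit. We make them disjoint by
cutting them and sliding the pieces along the flow, in the quotient by $\iota$. No orbit is
invariant under $\iota$, since $\iota$ would fix one of its points. After lengthening the arcs
slightly, we may therefore assume that their end points lie on distinct orbits, none of which is a
separatrix.

Let $T$ be the union of the open arcs, oriented by $V$ and by the orientation of the surface. The
flow preserves this orientation and $\iota$ reverses it. A half-orbit that avoids $T$ has no non
stationary limit point, so it converges to a zero. Let $B\subset T$ be the finite set of points
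whose forward orbit converges to a saddle, or reaches an end point, before returning to $T$. Let
$A=\iota B$. On each component of $T\setminus B$, either all orbits \emph{escape} to a sink
without returning, or the first return map $P$ is an increasing diffeomorphism onto a component of
$T\setminus A$.

Let $\sigma$ be a diffeomorphism of each arc, close to the identity and tangent to it to infinite
order at the end points, such that $\theta=\iota\sigma$ is an involution. We modify $V$
symmetrically in thin flow boxes around the arcs, so that crossing a box applies $\sigma$. This
gives a field $V'$ close to $V$, with $\iota_*V'=-V'$ and $V'=V$ near $C$. Its return map is
$F=P\sigma$. This map is injective, its image avoids $A$, and it is undefined on
$B_\sigma=\sigma^{-1}B=\theta A$. Moreover $F^{-1}=\theta F\theta$. It also acts injectively on
the one-sided germs $y^\pm$, $y\in\overline T$, that do not escape. A germ at an end point escapes
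or is sent to a germ at a point of $A$.

A \emph{connection} is a finite orbit of $F$ from $A$ to $B_\sigma$. A point of $A$ is
\emph{captured} if its orbit escapes or converges to a hyperbolic attracting periodic orbit. Being
captured is an open condition on $\sigma$. We denote by $\mathcal B$ the set of points whose
forward orbit reaches $B_\sigma$.

A \emph{push} replaces $\sigma$ by $\sigma\rho_t$, and $F$ by $F_t=F\rho_t$. Here $\rho_t$ is the
flow of a vector field $w\ge0$ on $T$, flat at the end points, with $\theta_*w=-w$. Then
$\theta\rho_t$ is again an involution. Since $\theta$ reverses the orientation, any field
$w_0\ge0$ that is flat at the end points gives such a field $w=w_0-\theta_*w_0\ge w_0$. The push
is \emph{strict} if $w>0$ on $T$. We record three facts.

\begin{enumerate}
\item[(a)] \emph{For a strict push and almost every $t$, all periodic orbits of $F_t$ are
hyperbolic.} Indeed $\partial_tF_t^n>0$, so $\{(t,x):F_t^n(x)=x\}$ is a smooth curve. The non
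hyperbolic points are the critical points of $t$ on this curve, and Sard's theorem applies.

\item[(b)] \emph{A non wandering point $y\in T\setminus\overline{\mathcal B}$ is periodic.} Let
$J$ be its component in $T\setminus\overline{\mathcal B}$. The iterates of $F$ are continuous on
$J$, and their images are open intervals that avoid $\mathcal B$. The first iterate whose image
meets $J$ is thus an increasing map of $J$ into itself. Its non wandering points are fixed.

\item[(c)] \emph{Let $y\in T$, and suppose that $F^n(y^-)=y^-$, that $F^n$ is continuous on
$[x_0,y)$, and that $F^n(x_0)>x_0$. For a strict push and almost every small $t<0$, every point of
$A$ whose $F_t$-orbit enters $[x_0,y]$ is captured.} Indeed the push moves all iterates slightly
to the left. So $F_t^n$ is continuous and increasing on $[x_0,y]$ and maps it into its interior.
The orbit converges to a periodic orbit, which is hyperbolic by (a). This orbit is attracting,
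because a point of $A$ is not eventually periodic. The same holds with left and right exchanged.
\end{enumerate}

\paragraph{All points of $A$ can be captured.}
Consider any non empty open set of maps $\sigma$. By maximizing the number of captured points, we
find a non empty open subset $\mathcal O$ on which the set of captured points is constant. Assume
that this set is not all of $A$. We choose $\sigma\in\mathcal O$ with the largest number of
connections. Let $\mathcal C$ be the union of these connections, a finite $\theta$-invariant set.
All perturbations below are small enough to stay in $\mathcal O$.

We claim that every $a\in A$ that is not captured starts a connection. Otherwise its orbit is
infinite. Suppose first that it accumulates at a point $y\in T\setminus\mathcal C$ that lies in
$\overline{\mathcal B}$. Take a push with $w=0$ on $\mathcal C$ and $w(y)>0$, for $|t|\le t_0$. It
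preserves all existing connections. Choose $n$, $m$ and $b\in B_\sigma$ such that $F^na$ and
$F^{-m}b$ are so close to $y$ that $F^{-m}b\notin\mathcal C$ and
\[
\rho_{-t_0}F^na<F^{-m}b<\rho_{t_0}F^na .
\]
By maximality no new connection appears for $|t|\le t_0$. Hence the points
\[
\alpha(t)=\rho_t(F\rho_t)^na,\qquad \beta(t)=(F^{-1}\rho_{-t})^mb
\]
are defined and continuous on this whole interval. By monotonicity $\alpha(-t_0)<\beta(-t_0)$ and
$\alpha(t_0)>\beta(t_0)$. So $\alpha(t)=\beta(t)$ for some $t$, that is,
$F_t^{n+m}a=\rho_{-t}b$. This is a new connection, a contradiction.

By (b), every accumulation point in $T\setminus\mathcal C$ is therefore periodic. If there is no
such point, the orbit accumulates on a finite set of germs, which $F$ permutes. In both cases the
orbit accumulates on a periodic germ based in $T$, say $y^-$, of period $n$. Let $F^n$ be
continuous on $(y-r,y)$. Take $r'<r$ so small that $(y-r',y)$ lies in the image of this interval
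and contains none of the first $n$ points of the orbit. Let $x_1$ be the first point of the orbit
in $(y-r',y)$. Then $x_0=F^{-n}x_1$ is an earlier point of the orbit in $(y-r,y)$, so $x_0<x_1$.
By (c), a small push captures $a$. This contradicts the choice of $\mathcal O$ and proves the
claim.

Now let $a\in A$ start a connection, and follow the germ $a^-$ under $F$. By the claim, it stays
based in the finite set $\mathcal C\cup\partial T$ until it escapes or reaches a captured point of
$A$. If either happens, a strict push with small $t<0$ makes the orbit of $a$ follow this germ
closely, and $a$ becomes captured. This is impossible. So $a^-$ is periodic, with some period $n$.

Suppose that $F^n(x_0)\ge x_0$ for points $x_0<a$ arbitrarily close to $a$, and fix such a point.
A push with $t>0$, $w=0$ on $\mathcal C$ and $w(x_0)>0$ makes the inequality strict and keeps the
germ periodic. Then (c) captures $a$, which is impossible. So $F^n(x)<x$ just to the left of $a$.
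Let $a'$ be the start of the mirror connection, which ends at $\theta a$. Since
$F^{-1}=\theta F\theta$, the germ $a'^{+}$ is periodic and $F^n(x)<x$ just to the right of $a'$.
Then (c), with left and right exchanged, captures $a'$. This last contradiction shows that all
points of $A$ are captured on $\mathcal O$.

\paragraph{Conclusion.}
By (a) we can choose $\sigma\in\mathcal O$ such that all periodic orbits are hyperbolic. There is
no connection for $F$. Since every separatrix meets $T$, the field $V'$ has no saddle connection.
By symmetry, the backward orbit of each point of $B_\sigma$ tends to a source or to a repelling
periodic orbit. Hence the points of $\mathcal B$ are wandering, and the other points of
$\overline{\mathcal B}\cap T$ are periodic. With (b), this shows that the non wandering set of
$V'$ consists of zeros and hyperbolic closed orbits. Each of them is isolated in this compact set,
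because every closed orbit meets $T$ and attracts or repels a neighbourhood. So they are finite in
number. Limit sets are connected and non wandering, so every orbit tends to one of them in each
direction of time. Thus $V'$ is Morse--Smale. \qed

\begin{thebibliography}{99}
\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel and X. Claeys. Radiation condition for a
non-smooth interface between a dielectric and a metamaterial. \emph{Math. Models Methods Appl.
Sci.} 23 (2013), 1629--1662.
\bibitem{BC} L. Bourgeois and L. Chesnel. Generalized impedance boundary conditions with vanishing
or sign-changing impedance. \emph{SIAM J. Math. Anal.} 56 (2024).
\bibitem{BN} I. Bronstein and I. Nikolaev. Structurally stable fields of line elements on
surfaces. \emph{Nonlinear Anal.} 34 (1998), 461--477.
\bibitem{Cha} N. Chaulet. The electromagnetic scattering problem with generalized impedance
boundary conditions. \emph{ESAIM Math. Model. Numer. Anal.} 50 (2016), 905--920. Preprint, 2013.
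\bibitem{CdV} Y. Colin de Verdi\`ere. Spectral theory of pseudodifferential operators of degree 0
and an application to forced linear waves. \emph{Anal. PDE} 13 (2020), 1521--1537.
\bibitem{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond. Attractors for two-dimensional waves
with homogeneous Hamiltonians of degree 0. \emph{Comm. Pure Appl. Math.} 73 (2020), 421--462.
\bibitem{CK} D. Colton and R. Kress. \emph{Inverse Acoustic and Electromagnetic Scattering
Theory}, third edition. Springer, 2013.
\bibitem{DIW} B. Despr\'es, L.-M. Imbert-G\'erard and R. Weder. Hybrid resonance of Maxwell's
equations in slab geometry. \emph{J. Math. Pures Appl.} 101 (2014), 623--659.
\bibitem{DZ} S. Dyatlov and M. Zworski. Microlocal analysis of forced waves. \emph{Pure Appl.
Anal.} 1 (2019), 359--384.
\bibitem{Gei} H. Geiges. \emph{An Introduction to Contact Topology}. Cambridge University Press,
2008.
\bibitem{Gir} E. Giroux. Convexit\'e en topologie de contact. \emph{Comment. Math. Helv.} 66
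(1991), 637--677.
\bibitem{GTA} J. S. Gomez-Diaz, M. Tymchenko and A. Al\`u. Hyperbolic plasmons and topological
transitions over uniaxial metasurfaces. \emph{Phys. Rev. Lett.} 114 (2015), 233901.
\bibitem{HJN} H. Haddar, P. Joly and H.-M. Nguyen. Generalized impedance boundary conditions for
scattering problems from strongly absorbing obstacles: the case of Maxwell's equations.
\emph{Math. Models Methods Appl. Sci.} 18 (2008), 1787--1827.
\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III,
IV}. Springer, 1985.
\bibitem{Mel} R. B. Melrose. Spectral and scattering theory for the Laplacian on asymptotically
Euclidian spaces. In \emph{Spectral and Scattering Theory}, Dekker, 1994, 85--130.
\bibitem{PM} J. Palis and W. de Melo. \emph{Geometric Theory of Dynamical Systems}. Springer,
1982.
\bibitem{Pei} M. M. Peixoto. Structural stability on two-dimensional manifolds. \emph{Topology} 1
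(1962), 101--120.
\bibitem{SW} B. Schweizer and D. Wiedemann. Maxwell's equations with mixed impedance boundary
conditions. arXiv:2510.14600, 2025.
\bibitem{Tay} M. E. Taylor. \emph{Partial Differential Equations II}, second edition. Springer,
2011.
\end{thebibliography}

\end{document}
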